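\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Universally tight contact structures and genus one fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\pf[1]{\medskip\noindent\textbf{Proof of #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Baldwin decided which genus one open books with connected binding support tight contact structures. We decide which of these structures are universally tight, which are weakly fillable, and which are strongly fillable. All three answers can be read from a normal form for the monodromy. In particular, such a structure is universally tight if and only if its fractional Dehn twist coefficient is at least one, or it is a connected sum of links of simple singularities and copies of the tight $S^1\times S^2$. Each of the remaining tight structures becomes overtwisted in an explicit finite abelian cover.
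\end{abstract}

\section{Introduction}
Let $\Sigma$ be the surface of genus one with one boundary component. Its mapping class group is generated by the right-handed Dehn twists $x$ and $y$ about two curves which meet once, subject to $xyx=yxy$. The element
$$h=(xy)^3=xy^2xy^2=yx^2yx^2$$
is central, and $h^2$ is the twist about the boundary. We write $(Y_\phi,\xi_\phi)$ for the contact manifold supported by the open book $(\Sigma,\phi)$. By \cite{Mu} or \cite{B}, every $\phi$ is conjugate to a monodromy of one of the following types, where $d\in\Z$.
\begin{description}
\item[I.] $h^d\,x^{a_1}y^{-1}\cdots x^{a_n}y^{-1}$, with $n\geq1$ and all $a_j\geq0$.
\item[II.] $h^d\,y^m$, with $m\geq0$.
\item[III.] $h^d\,x^{-m}y^{-1}$, with $m\in\{1,2,3\}$.
\end{description}
A monodromy of type I is pseudo-Anosov unless all of the $a_j$ vanish. The fractional Dehn twist coefficient is $d/2$ in types I and II, and it lies strictly between $(d-1)/2$ and $d/2$ in type III. The main theorem of Baldwin \cite{B}, also obtained by Honda, Kazez, and Mati\'c \cite{HKM3}, says that $\xi_\phi$ is tight if and only if either $d\geq1$, or $d=0$ and $\phi$ is of type II.

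We sharpen this theorem by determining which of these tight structures stay tight in covers, and which bound symplectic manifolds. Call $\phi$ \emph{exceptional} if it is of type I with $d=1$ and $n\geq3$.

\begin{thm}\label{thm:Universal}
Suppose that $\xi_\phi$ is tight. If $\phi$ is not exceptional, then $\xi_\phi$ is universally tight. If $\phi$ is exceptional, then $H_1(Y_\phi;\Z)$ is finite and the lift of $\xi_\phi$ to the universal abelian cover of $Y_\phi$ is overtwisted.
\end{thm}

\begin{thm}\label{thm:Fillable}
Suppose that $\xi_\phi$ is tight.
\begin{enumerate}
\item If $\phi=h\,x^{a_1}y^{-1}\cdots x^{a_n}y^{-1}$ is exceptional, the following are equivalent:
\begin{enumerate}
\item $\xi_\phi$ is weakly fillable;
\item $\xi_\phi$ is Stein fillable;
\item $\phi$ is a product of right-handed Dehn twists;
\item a convex $n$-gon has a triangulation by diagonals with at most $a_j+2$ triangles at the $j$th vertex, for every $j$.
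\end{enumerate}
\item If $\phi=h^2y^{-n}$ with $n\geq1$, then $\xi_\phi$ is weakly fillable. It is Stein fillable for $n\leq9$, and it is not strongly fillable for $n\geq10$.
\item In every other case, $\xi_\phi$ is strongly fillable.
\end{enumerate}
\end{thm}

\noindent Here are three consequences which make no mention of the normal form. We count the standard $S^3$ as the link of the simple singularity $A_0$.

\begin{cor}\label{cor:Intrinsic}
Let $(\Sigma,\phi)$ be a genus one open book with connected binding.
\begin{enumerate}
\item $\xi_\phi$ is universally tight if and only if the fractional Dehn twist coefficient of $\phi$ is at least $1$, or $(Y_\phi,\xi_\phi)$ is a connected sum of links of simple singularities and copies of the tight $S^1\times S^2$.
\item If $Y_\phi$ is hyperbolic and $\xi_\phi$ is tight, then $\xi_\phi$ is universally tight if and only if $Y_\phi$ is not an $L$-space.
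\item If $\xi_\phi$ is universally tight, then it is weakly fillable.
\end{enumerate}
\end{cor}

Several parts of this picture were known, and we use them. Honda, Kazez, and Mati\'c \cite{HKM2} proved universal tightness and weak fillability for pseudo-Anosov monodromies with $d\geq2$, by perturbing taut foliations. Their method cannot reach $d=1$, because those manifolds are $L$-spaces \cite{B}. The tight structures of types II and III are built from links of singularities, which are universally tight by work of Lekili and Ozbagci \cite{LO}.

The main new content of Theorem \ref{thm:Universal} is its second half. The exceptional family contains every tight $\xi_\phi$ on a hyperbolic $L$-space. Its simplest members live on lens spaces and other small Seifert fibered spaces, where much is already known; see, for example, \cite{GLS,EL}. Other methods for finding overtwisted covers are due to Gompf \cite{Go} and, for surgeries on the Whitehead link, to Min and Nonino \cite{MN}. We treat the whole family at once. The lifted open book is still right-veering, but it has a Hopf band whose removal uncovers a left-veering arc. Behind this argument is a rectangle bounded by two arcs and their images. The idea that such regions detect overtwisted disks appears in the work of Ito and Kawamuro \cite{IK} and of Wand \cite{Wa}, although we do not use their criteria.

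The equivalence of (b) and (c) in Theorem \ref{thm:Fillable}(1) is due to Lisca \cite{Li}, who also gave a combinatorial description of these monodromies. We weaken his hypothesis from Stein fillable to weakly fillable. We follow his strategy of applying Donaldson's theorem, but our lattice argument is short and does not require the first Chern class of the filling to vanish. The manifolds in Theorem \ref{thm:Fillable}(2) turn out to be torus bundles. There we use a theorem of Ding and Geiges \cite{DG}, and a cap of the kind studied by Golla and Lisca \cite{GL}. We do not determine which of the structures in Theorem \ref{thm:Fillable}(3) are Stein or Liouville fillable.

\subsection{Organization}
Section \ref{sec:Covers} constructs the overtwisted covers. Section \ref{sec:Universal} treats the other monodromies and finishes the proof of Theorem \ref{thm:Universal}. In section \ref{sec:Lattice} we study fillings for exceptional monodromies. Section \ref{sec:Bundles} deals with the torus bundles, and completes the proofs of Theorem \ref{thm:Fillable} and Corollary \ref{cor:Intrinsic}.

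\section{Overtwisted Covers}\label{sec:Covers}
\subsection{A Flat Model for the Page}
Let $P$ be the plane with each point of $\Z^2$ blown up to a circle of directions, so that $\Sigma=P/\Z^2$. A mapping class is determined by a matrix $\Phi\in SL_2(\Z)$, together with a lift to $\R$ of the action of $\Phi$ on the circle of directions. It is represented by $\Phi$ outside a thin collar of the boundary. Suppose that $\alpha$ is the straight arc with primitive direction $u$, and that the lift turns $u$ clockwise through an angle $\theta$. Then the image of $\alpha$ begins where $\alpha$ does, turns clockwise through $\theta$ around the boundary, and follows the straight arc with direction $\Phi u$. It looks the same from its other end.

We read words as products of matrices, with
$$x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
y^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
For these two classes the lift is the one with fixed points. The class $h$ has matrix $-I$ and turns every direction clockwise through $\pi$.

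For the rest of this section $\phi$ is exceptional. Let $M_j$ be the matrix of $x^{a_j}y^{-1}$, and put
$$A=M_1\cdots M_n,\qquad u=(1,0),\qquad v=-Au,\qquad L=(I+A)\Z^2.$$
The matrix of $\phi$ is $-A$, so $H_1(Y_\phi)=\Z^2/L$ has order $\operatorname{tr}A+2$. Each $M_j$ preserves the first quadrant, and $Au$ lies in its interior. It follows that
\begin{equation}\label{eq:Angle}
\text{$\phi$ turns $u$ clockwise to $v$, through an angle strictly between $0$ and $\pi$.}
\end{equation}

Extend the $a_j$ periodically, and set $c_j=a_j+2$. Let $u_j=M_1\cdots M_{j-1}u$ for $1\leq j\leq n$, and extend by $u_{j+n}=Au_j$. Since $M_ju=(a_j+1,1)$ and $M_{j-1}^{-1}u=(1,-1)$, we have
\begin{equation}\label{eq:Recurrence}
u_{j-1}+u_{j+1}=c_ju_j,\qquad \det(u_j,u_{j+1})=1.
\end{equation}

\subsection{Two Lemmas on Lattice Points}
\begin{lem}\label{lem:Embedded}
No element of $L$ has the form $su-tv$ with $0<s,t<1$.
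\end{lem}

\pf{Lemma \ref{lem:Embedded}}
Suppose that $z+Az=su+tAu$ for some $z=(k,l)\in\Z^2$. That is,
$$z-su=-A(z-tu).$$
Replacing $(z,s,t)$ by $(u-z,1-s,1-t)$ if necessary, we may assume that $l\geq0$. If $l=0$, the two sides are multiples of the independent vectors $u$ and $Au$. Then $z=su$, which is not a lattice point.

Now let $l>0$. If $k\geq1$, then $z-tu$ lies in the open first quadrant, which $A$ preserves, so $z-su$ has negative second coordinate. If $k\leq0$, then $z-su$ lies in the open second quadrant, which $A^{-1}$ preserves, so $z-tu$ has negative second coordinate. Both conclusions contradict $l>0$. \qed

\medskip
Write $\Pi(s,t)=\{s'u+t'v : 0<s'<s,\ 0<t'<t\}$. The next lemma is where we need $n\geq3$.

\begin{lem}\label{lem:Point}
There is a lattice point $q=su+tv$, with $0<s,t<1$, such that $\Pi(s,t)$ contains no point of $\Z^2$ and $\Pi(1-s,1-t)$ contains one.
\end{lem}

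\pf{Lemma \ref{lem:Point}}
The integers $D_j=\det(u_j,u_{n+1})$ satisfy the recurrence in \eqref{eq:Recurrence}, with $D_{n+1}=0$ and $D_n=1$. As every $c_j\geq2$ and $n\geq3$, we get $D_1>D_2\geq2$. Hence
$$\det(u_2,u-v)=\det(u_2,u_1+u_{n+1})=D_2-1$$
is not divisible by $D_1$, and neither is the vector $u-v$.

The vectors $u$ and $v$ are primitive, so $\Pi(1,1)$ contains exactly $D_1-1$ lattice points. By the last paragraph, these do not all lie on the diagonal from $u$ to $v$. The symmetry $z\mapsto u+v-z$ shows that one of them has $s+t<1$. Choose $q$ among them with $s+t$ least. Then $\Pi(s,t)$ contains no lattice point.

Consider the convex hull of the nonzero lattice points in the closed cone spanned by $u$ and $v$. Let $u=r_0,\dots,r_k=v$ be the lattice points along the bounded part of its boundary. In the basis $u,v$, each $r_i$ has coordinate sum at most $1$. Consecutive $r_i$ form a basis of $\Z^2$, because the triangle which they span with $0$ contains no other lattice point. Thus $q'=u+v-q$ is a non-negative integer combination of two consecutive $r_i$. It is not one of the $r_i$, since its coordinate sum exceeds $1$. So $q'=r+r'$ for nonzero lattice points $r,r'$ in the cone. The coordinates of $r$ and $r'$ are less than $1$, and therefore none is zero, since $u$ and $v$ are primitive. Hence $r\in\Pi(1-s,1-t)$. \qed

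\subsection{A Hopf Band and a Left-Veering Arc}
We use the following theorem from \cite{HKM1}: if the monodromy of an open book sends some properly embedded arc strictly to the left of itself at one endpoint, then the supported contact structure is overtwisted.

\begin{thm}\label{thm:Cover}
If $\phi$ is exceptional, then the universal abelian cover of $(Y_\phi,\xi_\phi)$ is overtwisted.
\end{thm}

\pf{Theorem \ref{thm:Cover}}
The binding is null-homologous, and $-A$ acts trivially on $\Z^2/L$. The cover is therefore supported by the open book $(\widetilde\Sigma,\widetilde\phi)$, where $\widetilde\Sigma=P/L$, and $\widetilde\phi$ is induced by $-A$ and turns each boundary component as $\phi$ does.

Write $[a,b]$ for the point $av+bu$, and call the directions of $v$ and $u$ east and north. By \eqref{eq:Angle}, these coordinates respect the orientation. In them, $\widetilde\phi$ takes an arc which leaves a boundary circle heading north to one which makes a quarter turn clockwise and heads east. Likewise, it takes south to west.

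\medskip\noindent\textbf{Step 1: Destabilization.}
Let $\alpha$ be the segment from $[0,0]$ to $[0,1]$. We use the same name for an arc in $P$ and for its image in $\widetilde\Sigma$. The arc $\widetilde\phi(\alpha)$ follows the segment from $[0,0]$ to $[1,0]$. The translates of these two segments by the multiples of $[1,-1]=-(I+A)u\in L$ form an infinite staircase $S$, which descends to the southeast.

By Lemma \ref{lem:Embedded}, no vertical segment of $S$ crosses a horizontal segment of an $L$-translate of $S$. So distinct $L$-translates of $S$ can meet only at corners, and then the two corners open in opposite directions. Round each corner by pushing it into the right angle between its two segments. Thus $S$ passes northeast of $[0,0]$, and southwest of $[0,1]$ and $[1,0]$. The rounded staircases are disjoint. They project to a simple closed curve $\gamma\subset\widetilde\Sigma$ which crosses $\alpha$ exactly once.

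Let $D_\gamma$ be the right-handed twist about $\gamma$. The arc $D_\gamma(\alpha)$ leaves $[0,0]$ heading north, turns right, follows one period of $S$, and enters $[1,0]$ from the south. This is the arc $\widetilde\phi(\alpha)$, including its quarter turns at both ends. Hence $\phi'=D_\gamma^{-1}\widetilde\phi$ may be taken to fix a neighborhood of $\alpha$. If $\Sigma'$ denotes $\widetilde\Sigma$ cut along $\alpha$, then $(\widetilde\Sigma,\widetilde\phi)$ is a positive stabilization of $(\Sigma',\phi')$. These two open books support the same contact manifold \cite{Gi}.

\medskip\noindent\textbf{Step 2: The arc.}
Let $q=[t,s]$ be the point given by Lemma \ref{lem:Point}, and let $\beta$ be the segment running south from $q$ to $[t,s-1]$. It crosses $S$ at $[t,0]$, so it does not belong to any $L$-translate of $S$. In particular, it projects to an arc disjoint from $\alpha$, that is, to an arc in $\Sigma'$.

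The lift of $\widetilde\phi(\beta)$ which starts at $q$ runs west to $[t-1,s]$. It crosses $S$ at $[0,s]$, so it does not belong to a translate of $S$ either. Consequently, the quarter turns at its ends miss all of the rounded corners. We claim that $[0,s]$ is its first crossing with a staircase. An earlier crossing would be with a vertical segment entering the rectangle $\Pi(s,t)$ through its top edge. This rectangle contains no lattice point, so the segment would leave through the bottom edge, which is part of $S$. But the staircases do not cross.

To obtain $\phi'(\beta)$ we follow $\widetilde\phi(\beta)$, and at each crossing we turn left and insert one period of the staircase. Each insertion translates the rest of the path by $[1,-1]$. So $\phi'(\beta)$ begins with
$$[t,s]\longrightarrow[0,s]\longrightarrow[0,0]\longrightarrow[1,0]\longrightarrow[1,s-1],$$
with the corners at $[0,0]$ and $[1,0]$ rounded as above. It then heads west toward $[t,s-1]$. If there is no second crossing, it ends there. Otherwise it turns south before reaching that point, stays below height $s-1$ from then on, and ends on a different boundary circle of $P$.

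In either case, the only interior intersection of these lifts of $\beta$ and $\phi'(\beta)$ is at $[t,0]$. Their initial portions bound the bigon $\Pi(s,t)$, which contains no boundary circle. After an isotopy across this bigon, the two arcs have disjoint interiors, and $\phi'(\beta)$ leaves $q$ on the east side of $\beta$. Since $\beta$ heads south, this is its left side.

Finally, the two arcs are not isotopic. This is clear if they end on different circles. Otherwise they cobound the rectangle with opposite corners $[t,s-1]$ and $[1,0]$. That rectangle is $v-\Pi(1-s,1-t)$, and by Lemma \ref{lem:Point} it contains a boundary circle. So $\phi'$ sends $\beta$ strictly to the left at $q$, and the contact structure is overtwisted. \qed

\section{Universal Tightness}\label{sec:Universal}
\subsection{Positive and Pseudo-Anosov Monodromies}
\begin{lem}\label{lem:Positive}
Suppose that $\xi_\phi$ is tight, and that $\phi$ is of type II, of type III, or of type I with $d=1$ and $n\leq2$. Then $\xi_\phi$ is universally tight and Stein fillable.
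\end{lem}

\pf{Lemma \ref{lem:Positive}}
Write $\sim$ for conjugacy. The braid relation gives
$$hx^{a}y^{-1}\sim x^{a+4}y,\qquad hx^{a}y^{-1}x^{b}y^{-1}\sim x^{a+2}y^{b+2}.$$
So the monodromies of type I in the lemma, and those of type II with $d=0$, are conjugate to $x^py^q$ with $p,q\geq0$. This open book is a Murasugi sum of two open books with annular pages, and it supports their connected sum \cite{To}. Each summand is the tight $S^1\times S^2$ or the link of a singularity $A_k$, which is a quotient of the standard $S^3$. Every compact subset of the universal cover of the sum embeds in a connected sum of standard spheres, so the universal cover is tight.

The remaining monodromies are $h^dy^m$ with $d\geq1$ and $m\geq0$, and those of type III with $d\geq1$. For $m=1,2,3$, the latter are conjugate to $(xy)^{3d-1}$, $(xyx)^{2d-1}$, and $(xy)^{3d-2}$. The words $h^dy^m$, $(xy)^k$, and $(xyx)^k$ are the braids traced by the roots in $z$ of
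$$(z-t^d)(z^2-2t^{2d+m}),\qquad z^3-t^k,\qquad z(z^2-t^k)$$
as $t$ circles the origin. If $f(z,t)$ is one of these polynomials, then $(\Sigma,\phi)$ is the Milnor open book of the function $t$ on the surface $w^2=f(z,t)$. It supports the canonical contact structure on the link \cite{CNP}, and the canonical structure on the link of any isolated surface singularity is universally tight \cite{LO}.

In every case $\phi$ is conjugate to a positive word, so $\xi_\phi$ is Stein fillable \cite{Gi}. \qed

\medskip
For the next result, see \cite{HKM2}. The approximation theorem needed there for foliations of low regularity is proved in \cite{Bo,KR}.

\begin{thm}[Honda--Kazez--Mati\'c]\label{thm:HKM}
An open book with connected binding, pseudo-Anosov monodromy, and fractional Dehn twist coefficient at least $1$ supports a universally tight, weakly fillable contact structure.
\end{thm}

\subsection{Reducible Monodromies}\label{ssec:Form}
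It remains to consider $h^dy^{m}$ with $d\geq2$ and $m<0$. We write down a contact form with no contractible Reeb orbit, in the spirit of \cite{CH}. The same form will be used in section \ref{sec:Bundles}.

Let $\iota$ be the hyperelliptic involution of $\Sigma$. Choose an annulus $N=[-1,1]\times\R/\Z$ around the twisting curve of $y$, on which $\iota(s,\theta)=(-s,-\theta)$. Choose also a collar of $\partial\Sigma$ on which $\iota(\rho,\vartheta)=(\rho,\vartheta+\frac12)$. Let $\lambda$ be an $\iota$-invariant primitive of an area form, equal to $s\,d\theta$ near $N$ and to $\rho\,d\vartheta$ on the collar. Let $\tau(s)$ be a monotone function, equal to $0$ near $-1$ and to $m$ near $1$, with $\tau(s)+\tau(-s)=m$. The map $T(s,\theta)=(s,\theta-\tau(s))$ represents $y^m$ and commutes with $\iota$. Moreover,
$$T^*\lambda=\lambda+dF,\qquad F(s)=-\int_{-1}^s r\,\tau'(r)\,dr,$$
where $F$ is even and is supported in the interior of $N$.

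Fix a large $K>0$, and lengthen the collar so that it ends at $\rho=2K/d$. The contact form $\eta=\lambda+dz$ descends to the mapping torus
$$\Sigma\times\R\,/\,(p,z)\sim(\iota^dT(p),\,z-K-F(p)),$$
and its Reeb field is $\partial_z$. On the boundary, $\eta$ vanishes along the closed curves with direction $K\partial_z-\frac d2\partial_\vartheta$. Collapse these curves to points. The result is a closed manifold with an open book, on which $\eta$ is a contact form whose Reeb field is positively transverse to the pages and positively tangent to the binding. Relative to the collapsed curves, the Reeb flow rotates $\partial\Sigma$ through $d/2$ turns. So the monodromy is $h^dy^m$, and $\ker\eta=\xi_{h^dy^m}$.

\begin{lem}\label{lem:Reducible}
If $d\geq2$, then $\xi_{h^dy^m}$ is universally tight.
\end{lem}

\pf{Lemma \ref{lem:Reducible}}
The manifold is the union of two pieces which are invariant under the Reeb flow. The first is the mapping torus of $N$. It is $T^2\times I$ for even $d$, and the twisted $I$-bundle over the Klein bottle for odd $d$. A closed orbit in this piece has positive degree over the circle, so it has infinite order in the fundamental group of the piece.

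On the second piece the Reeb flow is periodic, and its orbits are the fibers of a Seifert fibration. The binding has period $2K/d$, and a regular fiber has period $K$ or $2K$ according as $d$ is even or odd. For even $d$, the base is an annulus with a cone point of order $d/2$. For odd $d$, it is a disk with cone points of orders $2$ and $d$. As $d\geq2$, this piece has incompressible boundary, and its fibers have infinite order.

The first piece also has incompressible boundary, so both pieces are $\pi_1$-injective. Hence no closed Reeb orbit is contractible, and the same is true in every finite cover. Hofer \cite{Ho} proved that every Reeb flow on a closed overtwisted manifold has a contractible closed orbit. So every finite cover is tight. The fundamental group is residually finite \cite{He}, so an overtwisted disk in the universal cover would embed in a finite cover. \qed

\pf{Theorem \ref{thm:Universal}}
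The exceptional case is Theorem \ref{thm:Cover}. A tight $\xi_\phi$ which is covered by neither that theorem nor Lemma \ref{lem:Positive} has $\phi$ of type I with $d\geq2$. Apply Theorem \ref{thm:HKM} if some $a_j\neq0$, and Lemma \ref{lem:Reducible} otherwise. \qed

\section{Weak Fillings and Triangulated Polygons}\label{sec:Lattice}
\subsection{Cyclic Forms}
For $n\geq3$ and $c=(c_1,\dots,c_n)\in\Z^n$, let $Q_c$ be the symmetric bilinear form with basis $w_1,\dots,w_n$ defined as follows. Put $w_{j+n}=-w_j$. Then $w_j\cdot w_j=c_j$ and $w_j\cdot w_{j+1}=-1$ for all $j$, and basis vectors which are not cyclically adjacent are orthogonal. With $z_{n+1}=-z_1$, we have
$$Q_c(z,z)=\sum_{j=1}^n(z_j-z_{j+1})^2+\sum_{j=1}^n(c_j-2)z_j^2.$$
So $Q_c$ is positive definite when every $c_j\geq2$. The following is a form of the correspondence of Conway and Coxeter \cite{CC}.

\begin{lem}\label{lem:Polygon}
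\begin{enumerate}
\item If $Q_c$ is positive semi-definite of rank at most $n-2$, then the $n$-gon has a triangulation with exactly $c_j$ triangles at the $j$th vertex.
\item If $c$ arises in this way from a triangulation, then $h\,x^{c_1-2}y^{-1}\cdots x^{c_n-2}y^{-1}=1$.
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lem:Polygon}}
We prove both parts by induction on $n$. In (1), semi-definiteness forces every $c_j\geq1$. If $n=3$, the rank condition gives $c_ic_j=1$ for $i\neq j$, so $c=(1,1,1)$. If $n\geq4$, then some $c_j=1$, because $Q_c$ is not definite. The orthogonal complement of $w_j$ has a basis consisting of $w_{j-1}+w_j$, $w_{j+1}+w_j$, and the other $w_i$. Its form is $Q_{c'}$, where $c'$ is obtained by deleting $c_j$ and lowering its two neighbors by one. Triangulate the $(n-1)$-gon by induction, and attach a triangle at the $j$th vertex.

For (2), put $m(b)=x^{b-2}y^{-1}$. Then $m(1)^3=h^{-1}$, and the braid relation gives $m(b+1)\,m(1)\,m(b'+1)=m(b)\,m(b')$. Every triangulation with $n\geq4$ has a vertex which lies in just one triangle. Remove that triangle and apply this identity to a cyclic permutation of the word. \qed

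\subsection{A Negative Definite Four-Manifold}
Let $\phi$ be exceptional, with $c_j=a_j+2$ as before, and put $a=\sum_{j=1}^n a_j$.

The constant framing of the flat surface $\Sigma$ trivializes the complex tangent bundle of $\Sigma\times D^2$. The Legendrian realization of a straight closed curve on a page has rotation number zero in this trivialization. The trivialization therefore persists under contact $(\pm1)$-surgeries on such curves, and it extends over Weinstein handles attached along them \cite{Go,DGS}. Since $(Y_\phi,\xi_\phi)$ is obtained from $\partial(\Sigma\times D^2)$ by such surgeries, we get a spin structure $\mathfrak s_0$ on $Y_\phi$ which induces the $spin^c$ structure of $\xi_\phi$. This spin structure extends over a two-handle attached along a straight curve with framing one less than the page framing.

\begin{lem}\label{lem:Chern}
Every strong filling $X$ of $\xi_\phi$ is negative definite, and satisfies
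$$c_1(X)^2+b_2(X)=a+4-n.$$
\end{lem}

\pf{Lemma \ref{lem:Chern}}
Attach $n$ Weinstein handles to cancel the letters $y^{-1}$. We obtain a strong filling $X'$ of $\xi_{hx^a}$. By the proof of Lemma \ref{lem:Positive}, its boundary is the link of the singularity $D_{a+4}$. This link has finite fundamental group and is an $L$-space. A symplectic semi-filling of an $L$-space has connected boundary and $b_2^+=0$ \cite[Theorem 1.4]{OSz}. So $X'$ is negative definite. Also $b_1(X')=0$, since otherwise $X'$ would have a connected double cover with disconnected boundary.

The number $c_1^2-2\chi-3\sigma$ depends only on the contact boundary \cite{Go}, and for $X'$ it equals $c_1^2+b_2-2$. Comparison with the Milnor fiber gives $c_1(X')^2+b_2(X')=a+4$. Finally, $Y_\phi$ is a rational homology sphere, and the cobordism formed by the $n$ handles has $c_1=0$. Hence $c_1(X')^2=c_1(X)^2$ and $b_2(X')=b_2(X)+n$. \qed

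\begin{lem}\label{lem:Cap}
There is a smooth compact four-manifold $R$, with boundary $-Y_\phi$ and intersection form $-Q_c$. It carries a $spin^c$ structure which extends that of $\xi_\phi$, and whose first Chern class is Poincar\'e dual to $w_1+\dots+w_n$.
\end{lem}

\pf{Lemma \ref{lem:Cap}}
Let $K_j$ be a copy of the twisting curve of $x$, placed on the page at which the factor $x^{a_j}$ occurs in the word $\phi$. Attach two-handles to $Y_\phi\times I$ along $K_1,\dots,K_n$, with the page framings.

We claim that the new boundary is $S^3$. The manifold $Y_\phi$ is the branched double cover of the closure of the three-braid $\phi$. The $j$th surgery inserts, next to $x^{a_j}$, the tangle $U$ consisting of a cap and a cup on the first two strands. Up to isotopy, $Ux^{a_j}=U$, $Uy^{-1}U=U$, and $hU=U$. So the new branch set is the closure of $Uy^{-1}$, which is the unknot. Fill in $S^3$ with a ball to obtain $R$.

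The cocores of the handles, closed up in the ball, give a basis $w_1,\dots,w_n$ of $H_2(R)$. The dual basis of $H_2(R;\mathbb Q)$ comes from the cores. So the intersection matrix of $R$ is the inverse of the matrix $G$ of rational linking numbers $\operatorname{lk}(K_i,K_j)$, where self-linking is taken with the page framing.

Orient $K_j$ by the class $u_j$ of \eqref{eq:Recurrence}. Since $h$ reverses every homology class, $K_{j+n}=-K_j$. By \eqref{eq:Recurrence}, the cycle $c_jK_j-K_{j-1}-K_{j+1}$ bounds a two-chain $C_j$ in the part of the mapping torus which runs from the page of $K_{j-1}$ to the page of $K_{j+1}$. If $i\not\equiv j$ modulo $n$, then $K_i$ can be pushed off this region, in the direction transverse to the pages. If we push $K_j$ toward $K_{j+1}$, it lands on a page which $C_j$ meets in the class $\pm u_{j+1}$, and $\det(u_j,u_{j+1})=1$. Hence $Q_cG=\pm I$.

To fix the sign, let $g=\operatorname{lk}(K_1,K_1)$. Raising $a_1$ by $k$ multiplies the order of $H_1(Y_\phi)$ by $|1-kg|$. This order is $\operatorname{tr}A+2$, which is an increasing affine function of $k\geq0$. So $g<0$, and $G^{-1}=-Q_c$.

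The spin structure $\mathfrak s_0$ extends over none of our handles, since their framings differ by one from framings over which it does extend. So the obstruction to extending it over $R$ is dual to $w_1+\dots+w_n$ modulo $2$. This integral lift of the obstruction determines the required $spin^c$ structure. \qed

\subsection{Proof of Theorem \ref{thm:Fillable}(1)}
Suppose that (d) holds, with $c_j'\leq c_j$ triangles at the $j$th vertex. By Lemma \ref{lem:Polygon}(2), $\phi$ is obtained by inserting letters $x$ into a word which represents the identity. So $\phi$ is a product of conjugates of $x$, and (c) holds. By \cite{Gi}, (c) implies (b), and clearly (b) implies (a).

Now suppose that (a) holds. A weak filling of a rational homology sphere can be deformed to a strong filling \cite{El}; call it $X$. By Lemmas \ref{lem:Chern} and \ref{lem:Cap}, the closed manifold $X\cup R$ is negative definite. By Donaldson's theorem \cite{Do}, the negative of its intersection form is the standard lattice $\Z^N$, where $N=b_2(X)+n$. The $w_j$ become vectors in $\Z^N$ with Gram matrix $Q_c$. Put
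$$W_j=w_{j+1}+\dots+w_{j+n}.$$
Then
$$W_{j-1}-W_j=2w_j,\qquad W_{j+n}=-W_j,\qquad |W_j|^2=\sum_{i=1}^nc_i-2n+4=a+4.$$

The $spin^c$ structures on $X$ and $R$ agree on $Y_\phi$, so they glue. The first Chern class of the result is a characteristic vector $W_0+z\in\Z^N$, where $z$ is orthogonal to every $w_j$ and $|z|^2=-c_1(X)^2$. The vectors $W_j+z$ are all congruent modulo $2$, so all of their coordinates are odd. By Lemma \ref{lem:Chern},
$$|W_j+z|^2=a+4-c_1(X)^2=b_2(X)+n=N.$$
Thus every coordinate of every $W_j+z$ is $\pm1$. Compare $W_j+z$ with $W_{j+n}+z=-W_j+z$. If $J$ is the set of coordinates in which $z$ vanishes, we see that each $W_j$ equals $\pm1$ on $J$ and $0$ off $J$. In particular, $|J|=a+4$. Moreover, each $w_j$ is supported on $J$ and has entries in $\{0,\pm1\}$.

For $i\in J$, let $k_i$ be the number of vectors among $w_1,\dots,w_n$ with nonzero $i$th coordinate. This is the number of times that the $i$th coordinate changes sign along $W_0,W_1,\dots,W_n=-W_0$, so it is odd. Furthermore,
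$$\sum_{i\in J}(k_i-1)=\sum_{j=1}^nc_j-(a+4)=2(n-2).$$
Hence at most $n-2$ coordinates have $k_i>1$. Project the $w_j$ onto these coordinates. This does not change $w_i\cdot w_j$ for $1\leq i<j\leq n$. So the projections have Gram matrix $Q_{c'}$ for some $c'$ with $c'_j\leq c_j$, and this matrix is positive semi-definite of rank at most $n-2$. Lemma \ref{lem:Polygon}(1) now gives (d). \qed

\begin{remark}
The zigzag triangulation has at most three triangles at each vertex. So if $n\geq3$ and every $a_j\geq1$, then $\xi_\phi$ is Stein fillable and yet has an overtwisted finite cover. At the other extreme, $\xi_{hy^{-n}}$ is weakly fillable only for $n\leq4$, since every triangulation of a larger polygon has a vertex which lies in at least three triangles.
\end{remark}

\section{Torus Bundles and Strong Fillings}\label{sec:Bundles}
\subsection{The Monodromies $h^2y^{-n}$}
Take $d=2$ and $m=-n$ in section \ref{ssec:Form}. We describe the form $\eta$ on the two pieces from the proof of Lemma \ref{lem:Reducible}.

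The first piece is $[-1,1]\times T^2$, and $\eta$ is invariant under translations of $T^2$. Let $e\in H_1(T^2)$ be the class of the $\theta$-circle, and let $f$ be the class of the closed Reeb orbits at $s=-1$. The periods of $\eta$ on $\{s\}\times T^2$ are
$$\eta(e)=s,\qquad \eta(f)=K+F(s)+s\tau(s)=K+\int_{-1}^s\tau,$$
and the Reeb field has direction $f-\tau(s)e$. At $s=1$ this direction is $f'=f+ne$.

On the second piece, the Reeb flow is a free circle action of period $K$. Its quotient is an annulus of area $K-2$, and $\eta$ is a connection form. By Moser's theorem, we can identify this annulus with $[1,K-1]\times\R/\Z$ by an area-preserving map, which is $(s,\theta)$ near the end $s=1$ and $(s+K,\theta)$ near the end $s=-1$. A connection on an annulus is determined up to gauge by its curvature and its holonomy around one boundary circle. So $\eta$ is invariant under a torus action on this piece too, and this action agrees near both ends with the one on the first piece. Near the end $s=-1$ we have
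$$\eta=s\,d\theta+dz=(s+K)\,d\theta+d(z-K\theta).$$

It follows that $Y_{h^2y^{-n}}$ is a torus bundle, and that $\eta$ is invariant under translations of the fibers. After one circuit of the base, the roles of $e$ and $f$ are taken by
\begin{equation}\label{eq:Monodromy}
e'=e-f',\qquad f'=f+ne.
\end{equation}

\begin{lem}\label{lem:Divisor}
For $n\geq3$, every strong filling of $\xi_{h^2y^{-n}}$ embeds in a closed symplectic four-manifold which contains symplectic spheres $C$ and $E$ with
$$C^2=n-4,\qquad E^2=-1,\qquad C\cdot E=2.$$
\end{lem}

\pf{Lemma \ref{lem:Divisor}}
Pass to the infinite cyclic cover of the torus bundle. The periods of $\eta$ trace a curve in $H^1(T^2;\R)$, transverse to the rays from the origin. The symplectization is fibered by Lagrangian tori over the cone on this curve, with the periods as action coordinates. Over the first piece, the curve is the graph of the concave function $K+\int\tau$. Over the second it is a straight segment. So the curve is locally convex and bends toward the origin. Its outward conormal is the Reeb direction.

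In each period, take the two tangent lines with conormals $f+e$ and $f+2e$. By \eqref{eq:Monodromy}, four consecutive conormals are
$$\nu_1=f+e,\qquad\nu_2=f+2e,\qquad\nu_3=f'+e'=e,\qquad\nu_4=f'+2e'=(2-n)e-f.$$
Consecutive conormals form integral bases, and the curve turns through less than $\pi$ between them. The tangent lines therefore form a periodic, locally convex polygon which is circumscribed about the curve and has Delzant corners.

Attach the positive half of the symplectization to the filling, and perform symplectic cuts \cite{Le} along a large dilate of this polygon. The result is a closed symplectic manifold. The two edges in a period give two symplectic spheres, which meet positively at the two corners. In a toric surface, the sphere with conormal $\nu_i$ has self-intersection $-b$, where $\nu_{i-1}+\nu_{i+1}=b\nu_i$. The lemma follows from $\nu_1+\nu_3=\nu_2$ and $\nu_2+\nu_4=(4-n)\nu_3$. \qed

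\pf{Theorem \ref{thm:Fillable}(2)}
We have shown that $\xi_{h^2y^{-n}}$ has the form $\ker(\cos\psi(t)\,d\theta_1-\sin\psi(t)\,d\theta_2)$, with $\psi'>0$, on a torus bundle with base coordinate $t$. Ding and Geiges \cite{DG} proved that every such contact structure is weakly fillable.

Put $x_k=y^kxy^{-k}$. Then $hy^{-4}=x_0x_2$. Since this element commutes with $y$, it also equals $x_3x_5$. The braid relation gives $x_2x_3=yx_2$. Therefore
$$h^2y^{-9}=y^{-1}x_0x_2x_3x_5=x_{-1}x_2x_5.$$
So for $n\leq9$ the monodromy is a product of right-handed Dehn twists, and the contact structure is Stein fillable.

Suppose that $n\geq10$ and that a strong filling exists. Take $C$ and $E$ from Lemma \ref{lem:Divisor}, and put $k=C^2\geq6$. By McDuff's theorem \cite{Mc}, a closed symplectic four-manifold with a symplectic sphere $C$ of square greater than $4$ is obtained from an $S^2$-bundle over $S^2$, having $C$ as a section, by blowing up away from $C$. Let $B$ be the class of a fiber, and let $e_i$ be the exceptional classes. Since $E\cdot C=2$, we can write
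$$E=bC+(2-bk)B-\sum m_ie_i.$$
The equations $E^2=-1$ and $c_1(E)=1$ become
$$kb^2-4b+\sum m_i^2=1,\qquad \sum m_i=3+2b-bk.$$
As $k\geq6$, the first forces $b=0$ and $\sum m_i^2=1$. The second then gives $\sum m_i=3$, a contradiction. \qed

\subsection{The Remaining Cases}
\pf{Theorem \ref{thm:Fillable}(3)}
By Lemma \ref{lem:Positive}, we may assume that $\phi$ is of type I with $d\geq2$. If $\phi$ is pseudo-Anosov, then $\xi_\phi$ is weakly fillable by Theorem \ref{thm:HKM}. Since $Y_\phi$ is a rational homology sphere, $\xi_\phi$ is strongly fillable \cite{El}. Otherwise $\phi=h^dy^{-n}$ with $d\geq3$, and
$$\phi=y^2xy^2\cdot h^{d-1}xy^{-n}.$$
The second factor is pseudo-Anosov and $d-1\geq2$, so it supports a strongly fillable structure. The structure $\xi_\phi$ is obtained from this one by Legendrian surgeries, which preserve strong fillability. \qed

\pf{Corollary \ref{cor:Intrinsic}}
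If the fractional Dehn twist coefficient is at least $1$, then $d\geq2$, so $\xi_\phi$ is tight and $\phi$ is not exceptional. Hence $\xi_\phi$ is universally tight. Links of simple singularities are quotients of the standard $S^3$, so the connected sums in (1) are universally tight as in Lemma \ref{lem:Positive}.

Conversely, suppose that $\xi_\phi$ is universally tight and that the coefficient is less than $1$. By Theorem \ref{thm:Universal} and the proof of Lemma \ref{lem:Positive}, $\phi$ is conjugate to $x^py^q$ or $hy^m$ with $p,q,m\geq0$, or to one of
$$xy,\quad xyx,\quad (xy)^2,\quad (xy)^4,\quad (xyx)^3,\quad (xy)^5.$$
The first family gives connected sums of the required kind, and the second gives the link of $D_{m+4}$. The last six words give the links of $A_0$, $A_1$, $A_2$, $E_6$, $E_7$, and $E_8$. This proves (1).

In (2), $\phi$ is pseudo-Anosov with $d\geq1$. By \cite{B}, $Y_\phi$ is an $L$-space exactly when $d=1$. In that case $n\geq3$, because $n\leq2$ gives a connected sum of lens spaces. So $Y_\phi$ is an $L$-space exactly when $\phi$ is exceptional, and (2) follows from Theorem \ref{thm:Universal}.

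Finally, (3) follows from Theorem \ref{thm:Universal} and parts (2) and (3) of Theorem \ref{thm:Fillable}. \qed

\end{document}
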